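# Absolute purity and Chow weights for motives in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a bounded Chow weight structure on compact motives over any excellent base, inverting only the residue characteristics. With integer coefficients, we show that the unit motive has weight zero on regular schemes that are log smooth over a discrete valuation ring, or whose positive residue characteristics exceed the dimension. Both results rest on new cases of the absolute purity conjecture for motivic cohomology.

## 1. Introduction

All schemes are excellent, separated, noetherian and finite-dimensional, and $\Lambda$ is a commutative ring. Let $H\mathbb Z$ be Spitzweck's motivic cohomology spectrum [Sp], which is the zeroth slice of $KGL$ [BEM]. Put
$$D(S)=D(S,\Lambda)=\mathrm{Mod}_{H\Lambda}(SH(S)),\qquad M\langle n\rangle=M(n)[2n].$$
Let $D_c(S)$ be the subcategory of compact objects.

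The *Chow weight structure* $w$ on $D(S)$ is generated by the objects $f_!\Lambda_X\langle n\rangle$, for $f:X\to S$ of finite type and $n\in\mathbb Z$. Thus $N$ has weights $\ge0$ if and only if
$$\mathrm{Hom}(f_!\Lambda_X\langle n\rangle,N[i])=0\quad\text{for all } f,\ n \text{ and } i>0 .$$
It exists by [B13, Prop. 1.3.5]. By stratification one may restrict to regular quasi-projective $X$, so this is the definition of [B13, Def. 2.1.1].

### Previous results

Bondarko [B13, Thm. 2.1.2] constructed $w$ for integral motives with transfers. He showed that $\mathbb Z_S$ has weight $0$ when $S$ is pro-smooth over a field. He left open whether $w$ restricts to compact objects, and obtained no non-rational object of weights $\ge 0$ unless $S$ lies over a field.

Restriction to compact objects is known for rational coefficients (Hébert [H], Bondarko [B14]). It is also known for schemes over a field, with the exponential characteristic inverted (Bondarko–Ivanov [BI]). Bondarko–Kumallagov [BK] treat arbitrary coefficients over a perfect field, without restriction to compact objects.

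In mixed characteristic the obstacle is absolute purity for $H\mathbb Z$, which is conjectural [AE, Conj. 2.12]. It is known rationally [CD], in equal characteristic [DFJK, App. C], and for the special fibre of a smooth scheme over a discrete valuation ring [Sp]. To my knowledge these are the best previous results.

### New results

**Theorem A.** Suppose that the positive residue characteristics of $S$ are invertible in $\Lambda$.

1. For morphisms $f$ between finite type $S$-schemes, $f_*$ and $f^!$ preserve compact objects.
2. The weight structure $w$ restricts to a bounded weight structure on $D_c(S)$.
3. Suppose $S$ is of finite type over a scheme of dimension $\le3$. Then the heart of this restriction consists of the retracts of finite sums of objects $g_*\Lambda_P\langle n\rangle$, with $P$ regular and $g:P\to S$ projective.

For example, one may take $\Lambda=\mathbb Z[1/p]$ over $\mathbb Z_{(p)}$-schemes, or $\Lambda=\mathbb Z_{(\ell)}$ or $\mathbb Z/\ell^r$ over $\mathbb Z[1/\ell]$-schemes. In the range of Theorem A, Zhang [Z, Thm. 1.1] identifies $D(S,\Lambda)$ with the category $DM(S,\Lambda)$ of motives with transfers used in [B13]. So the theorem holds for that category as well.

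Call a regular local ring $(A,\mathfrak m)$ of residue characteristic $p$ **$\Lambda$-good** if at least one of the following holds:

- **(a)** $A$ contains a field, or $p\notin\mathfrak m^2$.
- **(b)** $p$ is invertible in $\Lambda$.
- **(c)** $p>\dim A$.
- **(d)** $A$ is a local ring of a regular scheme $X$ of finite type over a mixed characteristic discrete valuation ring $O$, and $(X,E)\to(\mathrm{Spec}\,O,\text{closed point})$ is log smooth for some strict normal crossings (snc) divisor $E$.

Case (d) includes strictly semistable schemes. A regular scheme is $\Lambda$-good if all its local rings are.

**Theorem B.** If $S$ is $\Lambda$-good, then $\Lambda_S$ has weight $0$. For any $S$ and any proper $g:P\to S$ with $P$ $\Lambda$-good, the objects $g_*\Lambda_P\langle n\rangle$ have weight $0$.

In particular, $\mathbb Z_S$ has weight $0$ for every regular $\mathbb Z[1/d!]$-scheme $S$ of dimension $\le d$. No prime is inverted in the coefficients here.

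**Theorem C (absolute purity).** Let $i:Z\to X$ be a closed immersion of codimension $c$ between $\Lambda$-good schemes. Then the fundamental class $\Lambda_Z\langle-c\rangle\to i^!\Lambda_X$ is an isomorphism.

**Corollary D.** For $\Lambda$-good $X$ we have $H^{2n}(X,\Lambda(n))\cong CH^n(X)\otimes\Lambda$. Hence $CH^*(X)\otimes\Lambda$ is a commutative graded ring, contravariant for all morphisms of $\Lambda$-good schemes. This applies to $CH^*(X)[1/p]$ for every regular $\mathbb Z_{(p)}$-scheme $X$.

With rational coefficients such a product is due to Gillet–Soulé [GS].

**What is not proved.** I do not prove the $p$-primary part of purity outside cases (a), (c) and (d). I do not prove Theorem A without inverting the residue characteristics, which is open even over $\mathbb F_p$. When these are not inverted, my statements concern $H\Lambda$-modules, and I claim no comparison with motives with transfers.

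**Sources of the methods.** Sections 3 and 4 follow the plan of Gabber's second proof of étale absolute purity [ILO, XVI]. Motives do not satisfy étale descent, so we replace étale-local normal forms by a smooth chart and a homogeneity argument. Section 5 uses Thomason's idea of deducing purity from $K$-theory at large primes [Th]. Section 7 adapts Gabber's finiteness argument in the form given by Cisinski–Déglise [CD, §4.2]. Section 8 uses Bondarko's gluing method. That purity would imply Corollary D was observed by Déglise [D].

## 2. Preliminaries

We use the following known facts.

**(F1)** The categories $D(-)$ have the six operations, with localization, base change and the projection formula [CD, Sp]. They are compactly generated by twists of motives of smooth schemes. The functors $f^*$ and $f_!$ preserve compact objects, so $f_*$ and $f^!$ preserve colimits. Compactness is Zariski local.

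**(F2)** *Continuity* [CD, §4.3]. If $S=\lim S_\alpha$ with affine transition maps, then $D_c(S)=\operatorname{colim}D_c(S_\alpha)$. Moreover $\mathrm{Hom}(M_S,N_S)=\operatorname{colim}\mathrm{Hom}(M_\alpha,N_\alpha)$ for $M$ compact and $N$ arbitrary. Together with localization, this shows that the stalk functors $x^*$, for $x\in S$, are jointly conservative.

**(F3)** *Fundamental classes* [DJK]. A morphism is *smoothable* if it is a closed immersion followed by a smooth morphism. A smoothable lci morphism $f:X\to Y$ of virtual relative dimension $d$ has a class $\eta_f:\Lambda_X\langle d\rangle\to f^!\Lambda_Y$. Through the projection formula it induces a transformation $\mathfrak p_f:f^*\langle d\rangle\to f^!$. These classes are compatible with composition and with Tor-independent base change, and $\eta_f$ is invertible for smooth $f$.

Write $C_f=\mathrm{Cone}(\eta_f)$, and call $f$ **pure** if $C_f=0$. Formation of $C_f$ commutes with extension of coefficients.

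**(F4)** We have $H^0(X,\mathbb Z(0))=\mathbb Z$ for connected $X$ [BEM, Thm. 1.1]. For a field $k$, the group $H^a(k,\Lambda(n))$ vanishes if $n<0$ or $a>n$. It equals $\Lambda$ for $a=n=0$, and $k^\times\otimes\Lambda$ for $a=n=1$.

**(F5)** Closed immersions of regular schemes over a field are pure [DFJK, App. C]. The inclusion of the closed point of any discrete valuation ring is pure ([Sp, §7.1]; see also [AE, §2]).

**Lemma 2.1.** Let $i$ be a regular closed immersion.

1. Formation of $C_i$ commutes with smooth base change, and with base change along cofiltered limits of smooth affine morphisms.
2. Suppose $i$ is a cofiltered limit of pure regular closed immersions $i_\alpha$, along affine Tor-independent cartesian squares. Then $i$ is pure.

*Proof.* The smooth case is smooth base change. In a limit situation, for compact $N$ defined at a finite level, (F2) gives
$$\mathrm{Hom}(N,i^!\Lambda)=\mathrm{Hom}(i_*N,\Lambda)=\operatorname{colim}\mathrm{Hom}(N_\alpha,i_\alpha^!\Lambda).$$
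By (F3) it follows that $\mathrm{Hom}(N,C_i)=\operatorname{colim}\mathrm{Hom}(N_\alpha,C_{i_\alpha})$. This proves both claims. ∎

**Lemma 2.2.** Let $h:Y\to X$ be a proper, smoothable lci morphism of integral schemes that is dominant and generically finite of degree $n$. Then the composite
$$\mathrm{id}\to h_*h^*\xrightarrow{\ \mathfrak p_h\ }h_*h^!\to\mathrm{id}$$
is multiplication by $n$ on each object.

*Proof.* By the projection formula it suffices to treat the object $\mathbb Z_X$. There the composite is an integer by (F4), and we may compute it at the generic point. By compatibility with composition we may assume the field extension is simple. It is then a base change of the zero scheme of the universal monic polynomial of degree $n$ over $\mathbb A^n_{\mathbb Z}$. This base is connected, and some fibre consists of $n$ reduced rational points. So the integer is $n$. ∎

**Lemma 2.3.** For a field $\kappa$, pullback to the rational function field $\kappa(\lambda)$ is conservative.

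*Proof.* Suppose $M_{\kappa(\lambda)}=0$, and let $\varphi:N\to M$ be a map with $N$ compact. Then $\varphi$ vanishes on a dense open $U\subset\mathbb A^1_\kappa$. By Lemma 2.2, it is killed by the degree of every closed point of $U$. These degrees have greatest common divisor $1$, so $\varphi=0$. Hence $M=0$. ∎

Call a regular local ring **pure** if the inclusion of its closed point is pure. Call a regular scheme pure if all its local rings are.

For $x\in X$, let $x^!$ denote restriction to $\mathrm{Spec}\,\mathcal O_{X,x}$ followed by exceptional pullback to the closed point. The functors $x^!$ are jointly conservative. Indeed, if $M\ne0$, choose $x$ with $x^*M\neq0$ and $\dim\mathcal O_{X,x}$ minimal. Then $M$ vanishes on the punctured local scheme, so $x^!M=x^*M\ne0$.

**Lemma 2.4.**

1. Let $i:Z\to X$ be a closed immersion of regular schemes, and let $z\in Z$ with $\mathcal O_{Z,z}$ pure. Then $\mathcal O_{X,z}$ is pure if and only if $z^!C_i=0$.
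2. A scheme smooth over a pure scheme is pure.
3. A smoothable morphism between pure schemes is pure.
4. Let $B$ be the spectrum of a discrete valuation ring, and let $f:X\to B$ be smoothable with $X$ regular. Then $\mathcal O_{X,x}$ is pure if and only if $x^!C_f=0$.

*Proof.* (1) Localize at $z$, using Lemma 2.1. Then apply compatibility with composition to $z\to Z\to X$.

(2) Let $Y\to S$ be smooth, and let $y\in Y$ lie over $s$. Localize $S$ at $s$. The immersion $Y_s\to Y$ is pure by Lemma 2.1, and $\mathcal O_{Y_s,y}$ is pure by (F5). Apply (1).

(3) By (2) and (F3), it suffices to treat a closed immersion. Use (1) and the conservativity of the functors $z^!$.

(4) Shrink $X$ so that the reduced closure $i:Z\to X$ of $x$ is regular and lies over a single point of $B$. Both $Z$ and $B$ are pure by (F5), so $fi$ is pure by (3). Up to twist we have $\eta_{fi}=i^!(\eta_f)\circ\eta_i$. Hence $i^!C_f$ is a twist of $C_i[1]$. Apply (1). ∎

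By part (3), Theorem C amounts to the statement that **$\Lambda$-good local rings are pure**. We prove this in Sections 3–5.

## 3. Log smooth schemes

In this section $\Lambda=\mathbb Z$. Let $O$ be a mixed characteristic discrete valuation ring with uniformizer $\pi$ and residue field $k$, and put $B=\mathrm{Spec}\,O$.

**Lemma 3.1.** Let $i:Z\to X$ be a closed immersion of codimension $2$ between pure schemes. Let $b:\tilde X\to X$ be the blow-up, assumed smoothable. Let $e:F\to\tilde X$ be the exceptional divisor and $q:F\to Z$ the projection. Then $q_*e^!C_b=0$.

*Proof.* By Lemma 2.4, the scheme $F$ and the morphism $be$ are pure. Thus $e^!(\eta_b)\circ\eta_e$ is invertible, and
$$e^!\mathbb Z_{\tilde X}\cong\mathbb Z_F\langle-1\rangle\oplus e^!C_b[-1].$$
Put $T=\mathbb Z_Z\langle-1\rangle\oplus\mathbb Z_Z\langle-2\rangle$ and $N=i^!b_*\mathbb Z=q_*e^!\mathbb Z$. The projective bundle formula gives
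$$N\cong T\oplus q_*e^!C_b[-1].$$

On the other hand, proper base change shows that the cone of $\mathbb Z_X\to b_*\mathbb Z$ is $i_*\mathbb Z_Z\langle-1\rangle$. Since $i$ is pure, applying $i^!$ gives a triangle
$$\mathbb Z_Z\langle-2\rangle\to N\to\mathbb Z_Z\langle-1\rangle .$$
At each point $z\in Z$ this triangle splits by (F4). Therefore
$$z^*T\cong z^*T\oplus z^*q_*e^!C_b[-1].$$
By (F4), the ring $\mathrm{End}(z^*T)=\mathbb Z\times\mathbb Z$ is commutative. So every split monomorphism $z^*T\to z^*T$ is invertible. Hence all stalks of $q_*e^!C_b$ vanish. ∎

For $0\ne a\in\mathbb N^r$, consider the regular scheme
$$V(a)=\mathrm{Spec}\ O[u^{\pm1},t_1,\dots,t_r]/(u\,t_1^{a_1}\cdots t_r^{a_r}-\pi).$$
The exponents $a_i$ may be divisible by the residue characteristic.

**Proposition 3.2.** The scheme $V(a)$ is pure.

*Proof.* We use induction on $r$.

*The case $r=1$.* Put $V=V(a)$ and $C=C_{V\to B}$. By (F5) and Lemma 2.4(4), $C$ vanishes on the generic fibre. The reduced special fibre is $\mathbb G_{m,k}$. The local ring at its generic point $\xi$ is a discrete valuation ring, so $\xi^*C=\xi^!C=0$.

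Let $\mathbb G_m$ act on $V$ by $\lambda\cdot(u,t)=(\lambda^{-a}u,\lambda t)$. The action and the projection $\mathbb G_m\times V\to V$ are both smooth $B$-morphisms of relative dimension $1$. By (F3),
$$\mathrm{act}^*C\cong C_{\mathbb G_m\times V\to B}\langle-1\rangle\cong\mathrm{pr}^*C .$$
Let $y$ be a point of the special fibre, with residue field $\kappa$. The generic point $\mathrm{Spec}\,\kappa(\lambda)$ of $\mathbb G_m\times y$ maps to $\xi$ under the action, because $\lambda^{-a}u(y)$ is transcendental over $k$. So $y^*C$ vanishes over $\kappa(\lambda)$. Lemma 2.3 gives $y^*C=0$. Hence $C=0$.

*The case $r\ge2$.* If some $a_i=0$, then $V(a)$ is an affine line over a model with $r-1$ variables, so it is pure. Otherwise, absorbing $t_i^{a_i}$ into $u$ identifies the open set $\{t_i\ne0\}$ with the product of $\mathbb G_m$ and such a model. So for every $a$, the scheme $V(a)$ is pure outside
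$$\Sigma=\{t_1=\dots=t_r=0\}\cong\mathbb G_{m,k}.$$

Now use induction on $a_1+a_2$. We may assume $a_1\ge a_2>0$. The scheme $X=V(a_1-a_2,a_2,a_3,\dots)$ is pure by induction. Its subscheme $Z=\{t_1=t_2=0\}$ is smooth over $k$, hence pure. The blow-up $b:\tilde X\to X$ along $Z$ has the two charts
$$V(a)\quad\text{and}\quad V(a_1-a_2,a_1,a_3,\dots).$$

Since $X\to B$ is pure, $C_b$ is a twist of $C_{\tilde X\to B}$. It is therefore supported on the two copies of $\Sigma$ in these charts. These copies are disjoint closed subschemes of the exceptional divisor, and each maps to $Z$ by a closed immersion. So the vanishing $q_*e^!C_b=0$ of Lemma 3.1 forces $C_b=0$. Hence $V(a)$ is pure. ∎

**Proposition 3.3.** Local rings of type (d) are pure.

*Proof.* Work on an affine neighbourhood of a point of the special fibre. There $E=\{t_1\cdots t_r=0\}$, the $t_i$ form a chart of the log structure, and $\pi=ut^a$ with $u$ a unit and $a\neq0$. We claim that
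$$\phi:X\times\mathbb G_m^r\to V(a),\qquad(x,\lambda)\mapsto(u\lambda^{-a},\lambda_1t_1,\dots,\lambda_rt_r)$$
is smooth. This is an instance of Olsson's description of log smoothness [O], and we check it directly.

Let $T_0\subset T$ be a square-zero thickening of affine schemes. Take a map $(U,T_1,\dots,T_r):T\to V(a)$ and a compatible map $(g_0,\lambda_0):T_0\to X\times\mathbb G_m^r$. Give $T$ the log structure $M_T$ associated with $\mathbb N^r\to\mathcal O_T$, $e_i\mapsto T_i$. Make it a log scheme over $B$ by $\pi\mapsto Ue^a$. The rule $t_i\mapsto\lambda_{0,i}^{-1}e_i$ makes $g_0$ a log morphism over $B$.

By log smoothness, $g_0$ lifts étale locally to a log morphism $g:T\to X$ over $B$. Since $M_T$ is integral, we have $g^*t_i=\lambda_i^{-1}e_i$ for unique units $\lambda_i$, and these lift the $\lambda_{0,i}$. The equality $g^*(u)\lambda^{-a}e^a=Ue^a$ in $M_T$ gives $g^*(u)\lambda^{-a}=U$. So $(g,\lambda)$ is the required lift, and $\phi$ is smooth.

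By Proposition 3.2 and Lemma 2.4(2), $X\times\mathbb G_m^r$ is pure. So the pullback of $C_{X\to B}$ to it vanishes. Restricting along the unit section gives $C_{X\to B}=0$. ∎

## 4. Purity away from the residue characteristic

A *$\mathrm{char}(S)$-alteration* is an alteration whose degree is divisible only by residue characteristics of $S$. We use two results of Temkin [T, Thms. 1.2.5 and 1.2.9], which refine theorems of de Jong and Gabber.

**(T1)** An integral scheme $X$ of finite type over a scheme of dimension $\le3$ has a projective $\mathrm{char}(X)$-alteration with regular source.

**(T2)** Let $X$ be integral, flat and of finite type over $B=\mathrm{Spec}\,\mathbb Z_{(p)}$. There are projective $\mathrm{char}(B)$-alterations $B'\to B$ and $Y\to X$ with regular sources, a compatible quasi-projective map $f':Y\to B'$, and a divisor $W\subset B'$, with the following property. The preimage $f'^{-1}(W)$ is an snc divisor, and $(Y,f'^{-1}(W))\to(B',W)$ is log smooth.

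**Proposition 4.1.** Every regular scheme $X$ of finite type over $\mathbb Z_{(p)}$ is pure for $\Lambda=\mathbb Z[1/p]$.

*Proof.* By (F5) we may assume that $f:X\to B$ is flat, of relative dimension $d$, with $X$ affine and integral. Take $h:Y\to X$ as in (T2), with $Y$ integral and $h$ of degree $p^m$.

Over each closed point of $B'$, the scheme $Y$ is either smooth or of type (d). So $Y$ is pure by Proposition 3.3 and Lemma 2.4(2). Hence the morphism $Y\to B$ is pure.

Put $\omega=f^!\Lambda\langle-d\rangle$, and let $\theta:\Lambda_X\to\omega$ be the fundamental class. Purity of $Y\to B$ says that
$$\rho=h^!(\theta)\circ\mathfrak p_h(\Lambda)=\mathfrak p_h(\omega)\circ h^*(\theta):\ h^*\Lambda\to h^!\omega$$
is invertible. Define $\sigma$ as the composite
$$\omega\to h_*h^*\omega\xrightarrow{\mathfrak p_h}h_*h^!\omega\xrightarrow{\rho^{-1}}h_*h^*\Lambda\xrightarrow{\mathfrak p_h}h_*h^!\Lambda\to\Lambda .$$
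By naturality, $\sigma\theta$ and $\theta\sigma$ are the values of the transformation of Lemma 2.2 on $\Lambda$ and on $\omega$. Both equal $p^m$. So $\theta$ is invertible, and Lemma 2.4(4) applies. ∎

**Proposition 4.2.** Local rings of types (a) and (b) are pure.

*Proof.* By (F5) we may assume that $A$ has mixed characteristic $(0,p)$.

First suppose that $A$ is a filtered colimit, along local maps, of regular local $\mathbb Z_{(p)}$-algebras $A_\alpha$ with $\mathrm{Spec}\,A_\alpha$ pure. Let $x_1,\dots,x_d$ be a regular system of parameters of $A$. For large $\alpha$ these elements lift to $A_\alpha$, with $p\in(x)A_\alpha$. They are linearly independent in $\mathfrak m_\alpha/\mathfrak m_\alpha^2$, because they are so in $\mathfrak m/\mathfrak m^2$. So $A_\alpha/(x)$ is a regular $\mathbb F_p$-algebra.

The immersions $\mathrm{Spec}\,A_\alpha/(x)\to\mathrm{Spec}\,A_\alpha$ are then pure by Lemma 2.4(3). The transition squares are Tor-independent, since $x$ is a regular sequence throughout. Hence $A$ is pure by Lemma 2.1(2).

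In case (a), the map $\mathbb Z_{(p)}\to A$ is regular. Popescu's theorem says that a regular map of noetherian rings is a filtered colimit of smooth maps. It provides rings $A_\alpha$ as above that are essentially smooth over $\mathbb Z_{(p)}$.

In case (b), the map $A\to\hat A$ is regular by excellence, and it preserves the residue field. By Popescu's theorem and Lemma 2.1(1), we may assume $A$ is complete. Cohen's theorem gives $A=R/(g)$, where $R$ is a power series ring over a Cohen ring and $g\in\mathfrak m_R\setminus\mathfrak m_R^2$. Write $R=\operatorname{colim}R_\alpha$ along local maps, with $R_\alpha$ local and essentially smooth over $\mathbb Z_{(p)}$. For large $\alpha$ the element $g$ lifts, and $A_\alpha=R_\alpha/(g)$ is regular. Its spectrum is pure by Proposition 4.1, so the first part of the proof applies. ∎

## 5. Purity at large residue characteristic

We use Bouis's motivic complexes $\mathbb Z(j)^{\rm mot}$, which are not $\mathbb A^1$-invariant in general. They have the following properties [Bo1, Bo2].

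**(M1)** They are finitary Nisnevich sheaves. The $\mathbb Z(j)^{\rm mot}[2j]$, for $j\geq0$, are the graded pieces of a filtration on $K$-theory, which is complete on finite-dimensional noetherian schemes. If $m$ is invertible on the scheme, the Adams operation $\psi^m$ acts on the filtration with $m$ inverted. It acts by $m^j$ on the $j$-th piece.

**(M2)** They satisfy the projective bundle formula, and $\mathbb Z(j)^{\rm mot}(X)$ lies in degrees $\le j+\dim X$.

**(M3)** For $X$ regular and flat over $\mathbb Z_{(p)}$, the natural map $\mathbb Z/p(j)^{\rm mot}(X)\to R\Gamma_{\text{ét}}(X[1/p],\mu_p^{\otimes j})$ has cone in degrees $\ge j$. This combines [Bo1, Thm. 5.10] with [BM, Thm. 1.8].

**(M4)** The $\mathbb A^1$-localization $X\mapsto|\mathbb Z(j)^{\rm mot}(X\times\Delta^\bullet)|$ is the complex $\mathbb Z(j)(X)$ represented by $H\mathbb Z$.

We also use the slice filtration of $KGL$ [BEM]. It is stable under base change and has slices $H\mathbb Z\langle j\rangle$, on which Riou's Adams operation $\psi^m$ acts by $m^j$. The sections of its $j$-th step over $X$ lie in cohomological degrees $\le\dim X-j$. Finally, $KGL$ satisfies absolute purity [CD, Thm. 13.6.3].

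Fix an integer $d\geq1$, a prime $p>d$, and a primitive root $m>1$ modulo $p$.

**Lemma 5.1.** Consider a complete exhaustive filtration of the zero spectrum, with graded pieces $G(j)[2j]$, where the $G(j)$ are complexes of $\mathbb F_p$-vector spaces. Suppose that:

- for some fixed $e$, each $G(j)$ lies in degrees $[j+e,\,j+e+d]$;
- some endomorphism of the filtration acts on $H^*G(j)$ by $m^j$.

Then all $G(j)$ vanish.

*Proof.* A differential of the spectral sequence goes from a subquotient of $H^aG(j)$ to one of $H^{a+2r+1}G(j+r)$, for some $r\ge1$. It commutes with the endomorphism, so it vanishes unless $p-1$ divides $r$. In that case it raises $a-j$ by $r+1\ge p>d$, so it again vanishes. The spectral sequence therefore degenerates, and it converges strongly to $0$. ∎

**Lemma 5.2.** Let $R$ be a regular flat $\mathbb Z_{(p)}$-algebra of dimension $\le d$. Then $\mathbb Z/p(j)^{\rm mot}(R)\to\mathbb Z/p(j)(R)$ is an equivalence.

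*Proof.* Let $N(j)(X)$ be the cone of the split injection
$$\mathbb Z/p(j)^{\rm mot}(X)\to\mathbb Z/p(j)^{\rm mot}(\mathbb A^1_X).$$
Étale cohomology of the generic fibre is $\mathbb A^1$-invariant. So (M2) and (M3) place $N(j)(R)$ in degrees $[j+1,j+d+1]$. Since $K(R)=K(R[t])$, Lemma 5.1 gives $N(j)(R)=0$.

To handle more variables without increasing the dimension, we use the Horrocks–Quillen argument with monic polynomials. We claim that for any ring $R'$ and any monic $g\in R'[t]$, restriction from $R'[t]$ to $R'[t][1/g]$ is injective on $H^*N(j)$.

Indeed, by Mayer–Vietoris, a class $\alpha$ in the kernel extends to a class $\beta$ on $\mathbb P^1_{R'}$ that vanishes off $V(g)$. Write $\beta=\beta_0+c_1(\mathcal O(1))\beta_1$ by the projective bundle formula. Restriction to $\infty$ gives $\beta_0=0$. Restriction to $\mathbb A^1$ then gives $\alpha=0$.

Let $R_1$ be the localization of $R[t_1]$ at all monic polynomials. It is regular and flat over $\mathbb Z_{(p)}$. It has dimension $\le d$, because every prime of $R[t_1]$ of height $d+1$ contains a monic polynomial. By the claim and finitariness,
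$$H^*N(j)(R[t_1,\dots,t_n])\hookrightarrow H^*N(j)(R_1[t_2,\dots,t_n]).$$
Induction on $n$, for all $R$ simultaneously, shows that the left side vanishes. So $\mathbb Z/p(j)^{\rm mot}$ takes the same value on $R$ and on all polynomial rings over $R$. Apply (M4). ∎

**Proposition 5.3.** Local rings of type (c) are pure for $\Lambda=\mathbb Z$.

*Proof.* We may assume that $A$ has mixed characteristic. Let $d=\dim A<p$, let $i:\mathrm{Spec}\,k\to\mathrm{Spec}\,A$ be the closed point, and put $C=C_i$. Proposition 4.2 gives $C[1/p]=0$. So it suffices to show $C/p=0$.

Let $G(j)$ be the complex of sections of $C(j)/p$ over $k$. It is the cone of
$$\mathbb Z/p(j-d)(k)[-2d]\longrightarrow R\Gamma_{\mathfrak m}(A,\mathbb Z/p(j)).$$
By Geisser–Levine [GL], the source is concentrated in degree $j+d$.

The target lies in degrees $\le j+d$, by the dimension bound applied to $\mathrm{Spec}\,A$ and to its punctured spectrum. These two schemes have the same generic fibre. So Lemma 5.2, Zariski descent and (M3) show that the target lies in degrees $\ge j+1$. Thus $G(j)$ lies in degrees $[j,j+d]$.

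The purity transformation of $i$ is defined and natural on all of $SH(A)$ [DJK]. Apply its cone to the slice filtration of $KGL/p$ and take sections over $k$. This gives a filtration with graded pieces $G(j)[2j]$. It is exhaustive, and it is complete by the dimension bound. Its underlying spectrum is zero by purity for $KGL$. Lemma 5.1 now gives $G(j)=0$ for all $j$.

Let $U$ be a connected smooth $k$-scheme. Near its generic point, $U$ lifts to a smooth $A$-scheme. The local ring of the lift at that point is regular of dimension $d$, with residue field $k(U)$. Applying the previous argument to this ring and using Lemma 2.1(1), we see that all twists of $C/p$ have zero cohomology over $k(U)$.

For any object of $SH(k)$, the cohomology of a local ring of a smooth $k$-scheme injects into that of its fraction field. This is the standard consequence of Gabber's presentation lemma [CHK, HK]. Hence $C/p=0$. ∎

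Propositions 3.3, 4.2 and 5.3, together with Lemma 2.4(3), prove **Theorem C**.

## 6. The weight of the unit, and Chow groups

The following formal properties hold for every $\Lambda$ and need no regularity assumptions.

**Lemma 6.1.** The functors $f^*$ and $f_!$ preserve weights $\le0$. The functors $f_*$ and $f^!$ preserve weights $\ge0$. If $i$ is a closed immersion with open complement $j$, then:

- $M$ has weights $\le0$ if and only if $i^*M$ and $j^*M$ do;
- $M$ has weights $\ge0$ if and only if $i^!M$ and $j^*M$ do.

*Proof.* The functors $f^*$ and $f_!$ preserve sums and send generators to generators. This gives the first assertion, and the second follows by adjunction. The last two follow from the localization triangles. ∎

*Proof of Theorem B.* The object $\Lambda_S$ is a generator, so it has weights $\le0$. We must show that $\mathrm{Hom}(f_!\Lambda_X,\Lambda_S\langle n'\rangle[i])=0$ for $i>0$.

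By stratifying $X$, we may assume it is closed in $Y=\mathbb A^N_V$, with $V\subset S$ open. The group is then $H_X^{2n+i}(Y,\Lambda(n))$, where $n=n'+N$.

The scheme $Y$ is pure by Lemma 2.4(2). So for a point $y\in Y$ of codimension $c$,
$$H^a_y(Y,\Lambda(n))\cong H^{a-2c}(k(y),\Lambda(n-c)).\tag{$*$}$$
By (F4), this vanishes unless $c\le n$ and $a\le n+c$. In particular it vanishes for $a>2n$. The coniveau spectral sequence with supports in $X$ gives the required vanishing.

The second assertion follows from Lemma 6.1, since $g_*=g_!$. ∎

*Proof of Corollary D.* By $(*)$, applied to $X$, the coniveau spectral sequence identifies $H^{2n}(X,\Lambda(n))$ with the cokernel of
$$\partial:\bigoplus_{x\in X^{(n-1)}}k(x)^\times\otimes\Lambda\longrightarrow\bigoplus_{y\in X^{(n)}}\Lambda .$$

Fix $y\in\overline{\{x\}}$, and let $W$ be the normalization of $\mathrm{Spec}\,\mathcal O_{\overline{\{x\}},y}$. The finite map $g:W\to\mathrm{Spec}\,\mathcal O_{X,y}$ is pure by Lemma 2.4(3). The counit $g_*\Lambda_W\langle1-n\rangle\cong g_*g^!\Lambda\to\Lambda$ induces a map of localization sequences.

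On $W$, the boundary at a closed point $v$ is the valuation, up to a universal sign. Indeed, it kills units, and its value on a uniformizer is computed by base change from $0\in\mathbb A^1_{\mathbb Z}$. By (F3) and Lemma 2.2, the pushforward from $v$ to $y$ is multiplication by $[k(v):k(y)]$.

So the $(x,y)$-component of $\partial$ is $\pm\sum_v[k(v):k(y)]\,\mathrm{ord}_v$. This is the divisor map. ∎

## 7. Finiteness

From now on, the positive residue characteristics of all schemes are invertible in $\Lambda$. So every regular scheme is pure. We use Gabber's local uniformization theorem [ILO, IX, Thm. 1.1, with II, §3.2].

**(G)** Let $X$ be integral, let $Z\subsetneq X$ be closed, and let $\ell$ be a prime invertible on $X$. Then there exist:

- a finite type morphism $R\to X$, with $R$ regular and the preimage of $Z$ the support of an snc divisor;
- an alteration $Y\to X$ of degree prime to $\ell$, with $Y$ integral;
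- a Nisnevich cover $V\to Y$ and an $X$-morphism $g:V\to R$.

**Proposition 7.1.** For every open immersion $j:U\to X$, the object $j_*\Lambda_U$ is compact.

*Proof.* Put $Z=X\setminus U$. For $a:Y\to X$, let $K_Y$ be the direct image of $\Lambda$ along $a^{-1}(U)\to Y$. There are natural maps $a^*K_X\to K_Y$. They are compatible with composition and are invertible for étale $a$.

For $R$ as in (G), the object $K_R$ is compact. Indeed, by Mayer–Vietoris, the fibre of $\Lambda\to K_R$ lies in the thick subcategory generated by the objects $\iota_*\iota^!\Lambda$, where $\iota$ runs over the intersections of components of the divisor. These objects are compact by Theorem C.

We prove the following by induction on $c$, for all pairs $(X,Z)$: *if $\dim\mathcal O_{X,x}\le c$, then $K_X$ is compact on a neighbourhood of $x$.* The case $c=-1$ is vacuous.

Fix such a point $x$. We may shrink $X$ around it at any time. Work in the $\Lambda$-linear triangulated category
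$$Q=\operatorname*{colim}_{X'\ni x}\ D(X')/D_c(X'),$$
where $X'$ runs over the open neighbourhoods of $x$. For proper $a:Y\to X$, let $[Y]\in Q$ be the image of $a_*K_Y$, and put $Y_{(x)}=Y\times_X\mathrm{Spec}\,\mathcal O_{X,x}$. Let $T_Y$ be the reduced complement of the largest open subset on which $K_Y$ is compact. We must show $[X]=0$.

*Step 1: birational invariance.* If $\dim Y_{(x)}<c$, then by induction the closed set $a(T_Y)$ misses $x$. Hence $[Y]=0$.

Now let $Y'\to Y$ be a morphism of proper $X$-schemes, with $Y_{(x)}$ and $Y'_{(x)}$ of dimension $\le c$. Suppose it is an isomorphism on reductions outside a nowhere dense closed set $W\subset Y$ whose preimage $W'$ is also nowhere dense. Proper base change and localization give a triangle
$$[Y]\to[Y']\oplus[W]\to[W'].$$
The terms $[W]$ and $[W']$ vanish, so $[Y]\cong[Y']$.

In particular, we may replace $X$ by its irreducible components. So assume that $X$ is integral and affine, and that $Z\ne X$. Take $a:Y\to X$ as in (G), and let $n$ be its degree.

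*Step 2: the map $[X]\to[Y]$ is zero.* By induction, the local ring of $Y$ at any point of $(T_Y)_{(x)}$ has dimension $\ge c$. Since $\dim Y_{(x)}\le c$, all these points are closed in $Y_{(x)}$. So $(T_Y)_{(x)}$ is a finite disjoint union of spectra of fields. After shrinking $X$, the inclusion $i:T_Y\to Y$ therefore lifts to a map $s:T_Y\to V$.

The fibre of $K_Y\to i_*i^*K_Y$ is the extension by zero of a compact object, so it is compact. Hence $[Y]\cong(ai)_*i^*K_Y$ in $Q$. The map from $[X]$ to this object is adjoint to
$$(ai)^*K_X\to s^*g^*K_R\to s^*K_V\cong i^*K_Y .$$
So it factors through the compact object $(ai)_*s^*g^*K_R$, and it vanishes in $Q$.

*Step 3: $n$ kills $[X]$.* Adjoin generators of $k(Y)/k(X)$ one at a time, rescaling each so that its minimal polynomial has coefficients in the preceding ring. This gives a finite flat lci cover $X_1\to X$ of degree $n$, with $X_1$ integral and $k(X_1)=k(Y)$. By Lemma 2.2 applied over $U$, the map $n\cdot\mathrm{id}_{[X]}$ factors through $[X]\to[X_1]$.

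Let $Y'\subset Y\times_XX_1$ be the closure of the common generic point. Step 1 gives $[X_1]\cong[Y']$. The map $[X]\to[Y']$ factors through $[Y]$, so it is zero by Step 2. Hence $n\cdot\mathrm{id}_{[X]}=0$.

*Step 4: conclusion.* Suppose the annihilator of $\mathrm{id}_{[X]}$ lies in a maximal ideal $\mathfrak n\subset\Lambda$. If $\Lambda/\mathfrak n$ has characteristic $\ell>0$, then $\ell$ is not a unit of $\Lambda$, so it is invertible on $X$. Otherwise, choose any prime $\ell$ invertible near $x$. In both cases, Step 3 for this $\ell$ gives an element of the annihilator outside $\mathfrak n$. This is a contradiction, so $[X]=0$. ∎

*Proof of Theorem A(1).* By Nagata compactification and localization, $D_c(X)$ is generated as a thick subcategory by the objects $g_*\Lambda_P\langle n\rangle$ with $g$ proper. For $f:X\to Y$, factor $fg=hj$ with $j$ an open immersion and $h$ proper. Then $f_*g_*\Lambda=h_*j_*\Lambda$ is compact by Proposition 7.1.

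The assertion for $f^!$ is local on the source. It is clear for smooth $f$. For a closed immersion it follows from the triangle $i^!\to i^*\to i^*j_*j^*$. ∎

## 8. Weights on compact motives

We use the following result of Bondarko ([B10, Thm. 4.3.2 and Prop. 5.2.2]; see also [BI, §1]). Let $\mathcal H$ be a class of objects that generates an idempotent complete triangulated category as a thick subcategory. Suppose $\mathrm{Hom}(\mathcal H,\mathcal H[i])=0$ for all $i>0$. Then there is a bounded weight structure whose heart consists of the retracts of finite sums of objects of $\mathcal H$. Its two halves are the closures of $\bigcup_{i\le0}\mathcal H[i]$ and $\bigcup_{i\ge0}\mathcal H[i]$ under extensions and retracts.

Consequently, if $D_c(S)$ is generated by a class $\mathcal H$ of objects of $w$-weight $0$, then $w$ restricts to a bounded weight structure on $D_c(S)$ with the heart just described.

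*Proof of Theorem A(3), and of A(2) for these bases.* The objects $g_*\Lambda_P\langle n\rangle$ are compact, and they have weight $0$ by Theorem B. Let $\mathcal T$ be the thick subcategory they generate. We show $\mathcal T=D_c(S)$.

For $f:X\to S$ of finite type, write $M(X)=f_!\Lambda_X$. By stratification and localization, it suffices to prove $M(X)\in\mathcal T$ for $X$ projective over $S$. We use induction on $\dim X$, and may assume $X$ is integral.

By (T1) there is a projective alteration $P\to X$, with $P$ regular and degree invertible in $\Lambda$. Choose a dense regular affine open $U\subset X$. By Lemma 2.2, $M(U)$ is a retract of $M(P_U)$.

By induction, $M(P\setminus P_U)$ and $M(X\setminus U)$ lie in $\mathcal T$. Since $M(P)\in\mathcal T$, the objects $M(P_U)$, $M(U)$ and $M(X)$ lie in $\mathcal T$ in turn. ∎

*Proof of Theorem A(2) in general.* Let $\mathcal T(S)$ be the thick subcategory generated by all compact objects of weight $0$. We show $\mathcal T(S)=D_c(S)$ by noetherian induction. We may assume $S$ is reduced.

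Let $M\in D_c(S)$, and let $\xi$ be a generic point of $S$. By the case already proved, $\xi^*M$ lies in the thick subcategory generated by finitely many objects $g_*\Lambda_P\langle n\rangle$, with $P$ regular and projective over $\xi$. Regular loci are open, so these schemes spread out to regular projective schemes over an open neighbourhood $j:U\to S$ of $\xi$.

By Theorem B and (F2), after shrinking $U$, the object $j^*M$ lies in the thick subcategory generated by compact objects $N$ of weight $0$. Let $i:Z\to S$ be the complement of $U$. By induction and Lemma 6.1, $i_*D_c(Z)\subset\mathcal T(S)$.

Fix one such $N$. The object $i^*j_*N$ is compact by Theorem A(1). By induction it has a weight decomposition
$$L\to i^*j_*N\to R,$$
where $L$ and $R$ are compact, of weights $\le0$ and $\ge1$ respectively. Let $\tilde N$ be the fibre of the composite $j_*N\to i_*i^*j_*N\to i_*R$. It is compact, and
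$$j^*\tilde N=N,\qquad i^*\tilde N=L,\qquad i^!\tilde N=R[-1].$$
By Lemma 6.1, $\tilde N$ has weight $0$.

The triangle $j_!N\to\tilde N\to i_*L$ shows that $j_!N\in\mathcal T(S)$. Hence $j_!j^*M\in\mathcal T(S)$. The triangle $j_!j^*M\to M\to i_*i^*M$ then gives $M\in\mathcal T(S)$. ∎
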